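# Schur positivity in the Theta theorem, and its failure for three Theta operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interdonato and Iraci computed the scalar products of $\Theta_{e_k}\Theta_{e_l}\nabla E_{m,r}$ with $e_ah_b$. Bai, Gu, Lin, Qiu and Zhang then proved the conjectured monomial expansion of this function. We expand it positively in LLT polynomials, which proves that it is Schur positive. More generally, $\Theta_{s_\lambda}\nabla E_{m,r}$ is Schur positive whenever $\lambda$ has at most two columns. The number two is sharp: with three Theta operators, Schur positivity and even monomial positivity fail.

## 1. Introduction

Let $\Lambda$ be the ring of symmetric functions in $X=(X_1,X_2,\dots)$ over $\mathbb Q(q,t)$, and put $M=(1-q)(1-t)$. The cell in column $i$ and row $j$ of a partition $\mu$ has weight $q^{i-1}t^{j-1}$. The operator $\nabla$ multiplies the modified Macdonald polynomial $\widetilde H_\mu$ by the product of the weights of $\mu$. The operator $\mathbf\Pi$ multiplies it by the product of $1-\chi$ over the weights $\chi\ne1$. For $F$ without constant term,
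$$\Theta_gF=\mathbf\Pi\,g[X/M]\,\mathbf\Pi^{-1}F .$$
Define $E_{m,r}$ by $e_m[X\frac{1-z}{1-q}]=\sum_{r=1}^m\frac{(z;q)_r}{(q;q)_r}E_{m,r}$, so that $\sum_rE_{m,r}=e_m$. We study
$$F^{k,l}_{m,r}=\Theta_{e_k}\Theta_{e_l}\nabla E_{m,r},\qquad 1\le r\le m .$$
*Schur positive* means that all Schur coefficients lie in $\mathbb N[q,t]$.

### Previous results

D'Adderio, Iraci and Vanden Wyngaerd [DIV] conjectured that the functions $\Theta_{e_k}\Theta_{e_l}\nabla e_m$ give the Frobenius characteristic of the diagonal coinvariants in two commuting and two anticommuting sets of variables. This predicts Schur positivity.

Interdonato and Iraci [II] conjectured a formula for $F^{k,l}_{m,r}$ in terms of labelled Dyck paths with decorated rises and valleys. They proved it after pairing with $e_ah_b$, that is, for sums of two adjacent hook Schur coefficients. Bai, Gu, Lin, Qiu and Zhang [BGLQZ] proved the whole formula. Their theorem gives positivity in the monomial and fundamental quasisymmetric bases. It is not an LLT expansion, and it does not yield Schur positivity.

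To my knowledge, Schur positivity of $\Theta_{e_k}\Theta_{e_l}\nabla e_m$ was known only in special cases. These include $l=0$ [DM, BHMPS2], $q=t=0$ [IRR], and $t=0$ with $m=1$ [Z]. Haglund and Tewari [HT] obtained LLT expansions for Theta operators at $t=1$.

### New results

**Theorem A.** *If $\lambda$ has at most two columns, then $\Theta_{s_\lambda}\nabla E_{m,r}$ is Schur positive. Equivalently, $F^{k,l}_{m,r}-F^{k+1,l-1}_{m,r}$ is Schur positive for all $k\ge l\ge0$, where $e_{-1}=0$. In particular, $F^{k,l}_{m,r}$ and $\Theta_{e_k}\Theta_{e_l}\nabla e_m$ are Schur positive for all $k,l\ge0$.*

By [BGLQZ], it follows that the path enumerator of [II] is Schur positive for each touch number, and that it is Schur-unimodal in $k$ when $k+l$ is fixed.

Theorem A comes from an explicit formula. For $a\ge b$ in $\mathbb Z^\ell$ (coordinatewise), the *cells* of $a/b$ are the pairs $(i,h)$ with $b_i\le h<a_i$. A *labelling* $\tau$ assigns positive integers to the cells, strictly increasing in $h$ for each $i$. Put $\tau(i,b_i-1)=-\infty$ and $\tau(i,a_i)=+\infty$. Let $\operatorname{trip}(\tau)$ count the triples $(i,i',h)$ such that
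$$i<i',\qquad (i',h)\text{ is a cell},\qquad b_i-1\le h<a_i,\qquad \tau(i,h)<\tau(i',h)<\tau(i,h+1).$$
Define
$$\mathcal L_{a/b}=\sum_\tau q^{\operatorname{trip}(\tau)}X^\tau,\qquad 
\operatorname{ov}(a,b)=\#\{(i,i',h): i<i',\ b_i\le h<a_i,\ b_{i'}\le h\le a_{i'}\}.$$
Set $\mathcal L_{a/b}=0$ if $a\not\ge b$. Up to a power of $q$, $\mathcal L_{a/b}$ is a vertical-strip LLT polynomial (Lemma 2.2).

Let $\mathcal S(m,r,j)$ be the set of pairs $(b,c)$ of vectors in $\mathbb N^\ell$, with $\ell=m+j$, such that:

- $b_\ell=c_\ell=0$;
- $c-b$ is a $0/1$ vector with exactly $j$ ones;
- $c$ has exactly $r$ zeros.

Write $\mathbf 1=(1,\dots,1)$, $|b|=\sum b_i$, $\vec b=(0,b_1,\dots,b_{\ell-1})$, and
$$\operatorname{tie}(b,c)=\#\{i<i'<\ell:\ c_i-1=b_i=b_{i'}=c_{i'}\}.$$

**Theorem B.** *For $k,l\ge0$ and $1\le r\le m$,*
$$F^{k,l}_{m,r}=\sum_{j=0}^{\min(k,l)}\ \sum_{(b,c)\in\mathcal S(m,r,j)}\ \sum_{a',a}
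t^{|b|}\,q^{\operatorname{tie}(b,c)+\operatorname{ov}(a',c+\mathbf 1)+\operatorname{ov}(a,a')}\,\mathcal L_{a/\vec b}\,,$$
*where the inner sum is over $c+\mathbf 1\le a'\le a$ with $|a'-c-\mathbf 1|=l-j$ and $|a-a'|=k-j$.*

A nonzero term describes a Dyck path of size $m+k+l$: it climbs to height $a_1$, falls to $b_1$, climbs to $a_2$, and so on. The cells are its north steps. In particular, the sum is finite. For example,
$$F^{1,1}_{1,1}=\mathcal L_{(3)/(0)}+\mathcal L_{(2,1)/(0,0)}+t\,\mathcal L_{(3,1)/(0,1)}=s_{21}+(1+q+t)s_{111}.$$

Neither theorem, nor any other positive formula, extends to three Theta operators.

**Theorem C.** *The functions $\Theta_{e_\lambda}e_1=\Theta_{e_\lambda}\nabla E_{1,1}$ have Schur coefficients in $\mathbb Z[q,t]$. Moreover:*

1. *The coefficient of $q^0t^0s_{444}$ is $-1$ in both $\Theta_{e_4}\Theta_{e_4}\Theta_{e_3}e_1$ and $\Theta_{s_{3332}}e_1$.*
2. *For all sufficiently large odd $N$, the monomial expansion of $\Theta_{e_{N+5}}\Theta_{e_{N+1}}\Theta_{e_N}e_1$ has a negative coefficient.*

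In particular, no $t$-statistic can extend the tiered-tree formula for $\Theta_{e_\lambda}e_1|_{t=1}$ proposed in [DILRV] to all $\lambda$ and general $t$.

### Results used and credits

Besides classical facts from [M1], we use the following results.

- **(F1)** $\nabla E_{m,r}=t^{m-r}\Theta_{h_{m-r}}\widetilde H_{(r)}$, where $\widetilde H_{(r)}=(q;q)_rh_r[X/(1-q)]$. See [H, Theorem 2.5] and [DIV, Remark 8.4].
- **(F2)** Let $\operatorname{dinv}(\tau)$ count the pairs of cells $(i,h),(i',h')$ with $i<i'$ such that either $h=h'$ and $\tau(i,h)<\tau(i',h')$, or $h=h'+1$ and $\tau(i,h)>\tau(i',h')$. Then the LLT polynomial $\sum_\tau q^{\operatorname{dinv}(\tau)}X^\tau$ is Schur positive. See [HHLRU, §5], which rests on work of Leclerc–Thibon and Kashiwara–Tanisaki, or [GH].
- **(F3)** The spectral theorem for Cherednik operators [C, M2], stated in §3.
- **(F4)** If $\Delta$ multiplies $\widetilde H_\mu$ by the sum of the weights of $\mu$, then $1-M\Delta=\sum_{k\ge0}(-1)^ke_k\,h_k[MX]^\perp$. See [GHT].

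Section 2 recalls tools of Blasiak, Haiman, Morse, Pun and Seelinger [BHMPS1, BHMPS2]. Section 3 is a finite-variable form of the Theta endomorphism of D'Adderio, Interdonato, Iraci and Pagaria [DIIP], which acts on the Carlsson–Mellit algebra [CM]. That endomorphism is also used in [BGLQZ] to derive a recurrence. We include proofs to fix conventions, and our three theorems do not depend on [BGLQZ].

## 2. Hecke operators and LLT polynomials

Put $\Omega(x)=(1-qx)/(1-x)$, and always expand $\Omega(x)^{\pm1}$ in powers of $x$. On Laurent polynomials in $\xi_1,\dots,\xi_\ell$, let $s_i$ exchange $\xi_i$ and $\xi_{i+1}$, and set
$$T_i=1+\Omega(\xi_i/\xi_{i+1})(s_i-1),\qquad \bar T_i=qT_i^{-1}=T_i+q-1 .$$
These Demazure–Lusztig operators satisfy the braid relations. The operator $T_i$ fixes exactly the $s_i$-invariant functions and commutes with multiplication by them. Also
$$\bar T_i\,\xi_i=\xi_{i+1}T_i,\qquad \xi_i\bar T_i=T_i\,\xi_{i+1}.\tag{2.1}$$
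A descending product $T_{i-1}\cdots T_r$ is empty when $i=r$.

Writing CT for the constant term, define
$$(f,g)=\operatorname{CT}\ fg\prod_{i<j}\Omega(\xi_i/\xi_j)^{-1}.$$
Each $T_i$ is self-adjoint, because cancelling $\Omega(\xi_i/\xi_{i+1})$ leaves an $s_i$-invariant weight.

For $a\in\mathbb Z^\ell$, define the nonsymmetric Hall–Littlewood polynomials by
$$\begin{aligned}
U_a&=\xi^a&&\text{if $a$ is weakly decreasing},&U_{s_ia}&=T_iU_a&&\text{if }a_i>a_{i+1},\\
V_a&=\xi^{-a}&&\text{if $a$ is weakly increasing},&V_{s_ia}&=\bar T_iV_a&&\text{if }a_i<a_{i+1}.
\end{aligned}$$
The braid relations show that these are well defined, and that $T_i$ fixes $U_a$ and $V_a$ when $a_i=a_{i+1}$. Adding $\mathbf 1$ to $a$ multiplies $U_a$, and divides $V_a$, by $\xi_1\cdots\xi_\ell$.

For $I\subseteq[\ell]$, let $\epsilon_I$ be its indicator vector, and put
$$\operatorname{eq}(a,I)=\#\{i<i':\ i\in I,\ i'\notin I,\ a_i=a_{i'}\}.$$

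**Lemma 2.1.** *The $U_a$ and the $V_a$ are dual bases. Moreover,*
$$\prod_i\frac1{1-\xi_i/\zeta_i}\prod_{i<j}\Omega(\xi_i/\zeta_j)=\sum_{b\in\mathbb N^\ell}U_b(\xi)V_b(\zeta),\tag{2.2}$$
$$e_j(\xi)\,U_a=\sum_{|I|=j}q^{\operatorname{eq}(a,I)}U_{a+\epsilon_I},\tag{2.3}$$
$$h_k(\xi)\,U_a=\sum_{a'\ge a,\ |a'-a|=k}q^{\operatorname{ov}(a',a)}U_{a'}.\tag{2.4}$$

*Proof.* **Bases.** The exponents in $T_i\xi^\gamma$ and $\bar T_i\xi^\gamma$ lie on the segment from $\gamma$ to $s_i\gamma$. If $\gamma_i>\gamma_{i+1}$, then $\xi^{s_i\gamma}$ has coefficient $1$. Hence every exponent of $U_a-\xi^a$ is either a non-vertex point of the convex hull of the rearrangements of $a$, or a rearrangement with fewer increasing pairs. The same holds for $V_{-a}$. So both families are bases. Those with $a\ge0$ span the polynomials in $\xi$ and in $\xi^{-1}$, respectively.

**Duality.** Write $a^\uparrow,a^\downarrow$ for the increasing and decreasing rearrangements, and $\preceq$ for dominance. Suppose that $b$ is weakly increasing and $(U_a,\xi^{-b})\ne0$. The weight contains only exponents $\succeq0$, so $a^\uparrow\preceq b$. Moving the $T_i$ to the other side gives $a^\downarrow\preceq b^\downarrow$. Hence $b=a^\uparrow$, and the pairing is the coefficient of $\xi^b$ in $U_a$, which is $\delta_{ab}$.

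If $(U_a,V_b)=\delta_{ab}$ for all $a$, and $b_i<b_{i+1}$, then $(U_a,V_{s_ib})=(\bar T_iU_a,V_b)=\delta_{a,s_ib}$. Induction proves duality.

**Identity (2.2).** Pair the left side, in the variables $\zeta$, with a polynomial $f(\zeta)$. The constant term in $\zeta_1$ sets $\zeta_1=\xi_1$, and the factors $\Omega(\xi_1/\zeta_j)^{\pm1}$ then cancel. Continuing with $\zeta_2,\zeta_3,\dots$ gives $f(\xi)$. Now take $f=U_b$.

**Identity (2.3).** For $a=0$, the right side is fixed by every $T_i$, is squarefree, and contains $\xi_{\ell-j+1}\cdots\xi_\ell$ with coefficient $1$. So it equals $e_j$.

For weakly decreasing $a$, apply this to each block of equal entries. This is valid because sorting $a+\epsilon_I$ within the blocks makes it weakly decreasing.

Finally, if $a_i>a_{i+1}$, then $T_iU_{a+\epsilon_I}=U_{s_i(a+\epsilon_I)}$ and $\operatorname{eq}(s_ia,s_iI)=\operatorname{eq}(a,I)$. So the identity passes from $a$ to $s_ia$.

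**Identity (2.4).** The relations $\sum_j(-1)^jh_{k-j}e_j=0$ for $k>0$ determine the $h_k$. It therefore suffices to show that
$$\sum_{I\subseteq S}(-1)^{|I|}q^{\operatorname{eq}(a,I)+\operatorname{ov}(a',a+\epsilon_I)}=0$$
whenever $a'\ge a$ and $S=\{i:a'_i>a_i\}$ is nonempty. Let $i_0$ be the leftmost element of $S$ at which $a_i$ is minimal on $S$. Adding $i_0$ to $I$ increases eq by $\#\{i'>i_0:i'\notin I,\ a_{i'}=a_{i_0}\}$ and decreases ov by the same number. So the terms cancel in pairs. ∎

For a Laurent polynomial $\varphi$, define
$$\mathcal H(\varphi)=\Big(\varphi,\ \prod_{j=1}^\ell\prod_{i\ge1}(1+X_i/\xi_j)\Big)\in\Lambda .$$
The product is symmetric in $\xi$, so $\mathcal H((T_if)g)=\mathcal H(f\,T_ig)$.

**Lemma 2.2.** *We have $\mathcal H(U_aV_b)=\mathcal L_{a/b}$, and this function is Schur positive. For every partition $\nu$, the product $s_\nu(\xi)U_a$ is an $\mathbb N[q]$-combination of the $U_{a'}$.*

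*Proof.* By duality, $\mathcal H(U_aV_b)$ is the coefficient of $U_b$ in $\prod_{i,j}(1+X_i/\xi_j)\,U_a$. Taking complements in (2.3) gives
$$e_j(\xi^{-1})U_c=\sum_{|D|=j}q^{\#\{i<i':\ i\notin D,\ i'\in D,\ c_i=c_{i'}\}}U_{c-\epsilon_D}.$$
Apply the factors for the variables $X_i$ in decreasing order of $i$, and label each cell by the index of the variable that removes it. This produces every labelling once. When $(i',h)$ is removed, a column $i<i'$ contributes a factor $q$ exactly when $(i,i',h)$ is counted by trip. This proves the identity.

Since $\tau(i,h)<\tau(i,h+1)$, we have an equality of indicators
$$[\tau(i,h)<x<\tau(i,h+1)]=[\tau(i,h)<x]+[x<\tau(i,h+1)]-1 .$$
Summing it shows that $\operatorname{trip}(\tau)-\operatorname{dinv}(\tau)$ depends only on $a$ and $b$. So (F2) gives Schur positivity.

By the dual Cauchy identity, the coefficient of $U_b$ in $s_\mu(\xi^{-1})U_a$ is $\langle\mathcal L_{a/b},s_{\mu'}\rangle\in\mathbb N[q]$. Every nonzero $s_\nu(\xi)$ is a power of $\xi_1\cdots\xi_\ell$ times some $s_\mu(\xi^{-1})$. This proves the last claim. ∎

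## 3. Theta operators in finitely many variables

Fix $n\ge2$, and let $T_1,\dots,T_{n-1}$ act on $\mathcal P=\mathbb Q(q,t)[x_1,\dots,x_n]$ by the formulas of §2. Define a ring homomorphism
$$\operatorname{ev}:\Lambda\to\mathcal P,\qquad \operatorname{ev}F=(\omega F)[(1-q)(x_1+\dots+x_n)].$$
It is injective in degrees at most $n$. It sends $\sum_ae_a\xi^{-a}$ to $\prod_i\Omega(x_i/\xi)$, and $\widetilde H_{(r)}$ to $(q;q)_re_r(x)$.

Let $\pi f=f(x_2,\dots,x_n,tx_1)$. Then $\pi x_n=tx_1\pi$, and
$$\pi T_i=T_{i+1}\pi\ \ (i\le n-2),\qquad \pi^2T_{n-1}=T_1\pi^2,\qquad \pi x_i=x_{i+1}\pi\ \ (i<n).\tag{3.1}$$
The Cherednik operators are $Y_i=T_{i-1}\cdots T_1\,\pi\,\bar T_{n-1}\cdots\bar T_i$.

**(F3)** The $Y_i$ commute and are simultaneously diagonalizable on $\mathcal P$. Every joint eigenvalue is a permutation of $(t^{\lambda_1},qt^{\lambda_2},\dots,q^{n-1}t^{\lambda_n})$ for a partition $\lambda$. The sum $\mathcal P_\lambda$ of the eigenspaces belonging to $\lambda$ is stable under the $T_i$ and contains the Macdonald polynomial $P_\lambda(x;t,q^{-1})$.

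By the definition of the modified Macdonald polynomials, $\operatorname{ev}\widetilde H_{\lambda'}$ is proportional to $P_\lambda(x;t,q^{-1})$. It vanishes if $\lambda$ has more than $n$ parts.

Put
$$y=x_1,\qquad z=Y_1/t,\qquad w=zy,\qquad \Phi=x_1\pi,\qquad \Psi=x_1T_1^{-1}\cdots T_{n-1}^{-1}.$$
From (2.1) and (3.1) we obtain
$$y=\Psi T_{n-1}\cdots T_1,\qquad w=\Phi T_{n-1}\cdots T_1,\qquad Y_1\Psi=t\Psi Y_n,\qquad Y_{i+1}\Psi=\Psi Y_i.\tag{3.2}$$
In the third identity, both sides equal $t\Phi$. The fourth follows from $\Psi T_i=T_{i+1}\Psi$ and $\Psi\pi\bar T_{n-1}=T_1\pi\Psi$.

For an indeterminate $\kappa$, let $\Pi_\kappa$ act on $\mathcal P_\lambda$, and on $\widetilde H_{\lambda'}$, by the scalar
$$\prod_i\prod_{0\le h<\lambda_i}(1-\kappa q^{i-1}t^h).$$
It commutes with ev, the $T_i$ and the $Y_i$. By (3.2), $\Psi$ changes the eigenvalue $(\gamma_1,\dots,\gamma_n)$ into $(t\gamma_n,\gamma_1,\dots,\gamma_{n-1})$. This multiplies the scalar by $1-\kappa\gamma_n$. Therefore
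$$\Pi_\kappa\,y\,\Pi_\kappa^{-1}=(1-\kappa z)y=y-\kappa w.\tag{3.3}$$

Since $x_{i+1}=\bar T_ix_iT_i^{-1}$, every $\Pi_\kappa x_i\Pi_\kappa^{-1}$ is polynomial in $\kappa$. So we may define
$$\vartheta_g=\Pi_\kappa\operatorname{ev}(g[X/M])\,\Pi_\kappa^{-1}\big|_{\kappa=1}.$$
This operator commutes with the $T_i$. In positive degree, $\Pi_\kappa/(1-\kappa)$ specializes at $\kappa=1$ to the invertible operator $\mathbf\Pi$. Hence
$$\vartheta_g\operatorname{ev}F=\operatorname{ev}\Theta_gF\qquad\text{for $F$ without constant term.}\tag{3.4}$$
Also $(y-w)1=0$, so $\vartheta_g1=0$ when $g$ is homogeneous of positive degree.

**Lemma 3.1.** *Let $g$ be a formal series in auxiliary parameters, with constant term $1$, such that $\operatorname{ev}(g[X/M])=\prod_i\gamma(x_i)$ with $\gamma(0)=1$. Put*
$$\phi(x)=\gamma(x)/\gamma(tx),\qquad \psi(x)=(\phi(x)-1)/x,\qquad \widehat A=\vartheta_gA\vartheta_g^{-1}.$$
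*Then*
$$\widehat y-\widehat w=y-w,\qquad \widehat z=\phi(y-w)\,z,\qquad \widehat y=y+y\,\psi(y-w)\,z\,\widehat y .$$

*Proof.* First keep $\kappa$ generic, and put $y'=(1-\kappa z)y$. Conjugation by $\prod_i\gamma(x_i)$ fixes $y$ and sends $z$ to $\phi(y)z$. By (3.3), it follows that $\widehat{y'}=y'$ and $\widehat z=\phi(y')z$. Thus
$$(1-\kappa z)y=\big(1-\kappa\phi(y')z\big)\widehat y=(1-\kappa z)\big(1-\kappa y\psi(y')z\big)\widehat y .$$
Cancel the invertible operator $1-\kappa z$, and then set $\kappa=1$. ∎

## 4. A recursion and its solution

Let $u_1,u_2,v$ be formal parameters, and set
$$R(x)=\frac1{(1-u_1x)(1-u_2x)},\qquad 
\vartheta^{h}=\sum_a(tv)^a\vartheta_{h_a},\qquad 
\vartheta^{e}=\sum_{k,l}u_1^ku_2^l\vartheta_{e_ke_l}.$$
Lemma 3.1 applies to $\vartheta^h$ with $\phi=1+tvx$, and to $\vartheta^e$ with $\phi=R$.

For $0\le r\le n$, put
$$g_r=\vartheta^h(x_1\cdots x_r),\qquad f_r=\vartheta^eg_r .$$
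Both are fixed by $T_i$ for $i\ne r$, and $f_0=g_0=1$. Define
$$\sigma=R(x_1)\Phi,\qquad \beta(x)=v+u_1u_2x/t,\qquad \rho_r=\sigma\,\bar T_{n-1}\cdots\bar T_r\,\beta(x_r).$$
By (2.1),
$$\Phi\bar T_{n-1}\cdots\bar T_r\,x_r=t\,x_1\Phi T_{n-1}\cdots T_r.\tag{4.1}$$

**Lemma 4.1.** *For $1\le r\le n$, we have $f_r=\rho_rf_r+\sigma f_{r-1}$.*

*Proof.* The operators $\Phi$ and $\Psi$ send $x_1\cdots x_{r-1}$ to $x_1\cdots x_r$ and $q^{1-r}x_1\cdots x_r$, respectively. For conjugation by $\vartheta^h$, Lemma 3.1 and (3.2) give
$$\widehat\Psi-\widehat\Phi=\Psi-\Phi,\qquad (1-vyY_1)\widehat\Psi=\Psi .$$
Applying these to $g_{r-1}$ gives
$$(\Psi-\Phi)g_{r-1}=(q^{1-r}-1)g_r,\qquad \Psi g_{r-1}=q^{1-r}(1-vyY_1)g_r .$$
Subtract, and use $\bar T_ig_r=qg_r$ for $i<r$:
$$g_r=\Phi\big(g_{r-1}+v\bar T_{n-1}\cdots\bar T_r\,g_r\big).\tag{4.2}$$

Now let hats denote conjugation by $\vartheta^e$. Here $\psi(x)=(u_1+u_2-u_1u_2x)\phi(x)$, so Lemma 3.1 gives
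$$\widehat w-w=\widehat y-y=y\big(u_1+u_2-u_1u_2(y-w)\big)\widehat w .$$
By (3.2), this is equivalent to
$$\big(R(y)^{-1}-u_1u_2\,yw\big)\widehat\Phi=\Phi.\tag{4.3}$$
Apply $\vartheta^e$ to (4.2) and use (4.3):
$$R(x_1)^{-1}f_r=\Phi f_{r-1}+v\Phi\bar T_{n-1}\cdots\bar T_rf_r+u_1u_2\,x_1\Phi T_{n-1}\cdots T_rf_r .$$
By (4.1), this is the claim. ∎

Fix $r$, write $\rho=\rho_r$, and put
$$W_i=T_{i-1}\cdots T_1\,\rho\,\bar T_{r-1}\cdots\bar T_i\qquad(1\le i\le r).$$

**Lemma 4.2.** *With $\sigma^r1=\prod_{i\le r}x_iR(x_i)$, we have*
$$f_r=\sum_{p\ge0}\ \sum_{1\le i_1\le\dots\le i_p\le r}W_{i_1}\cdots W_{i_p}\,\sigma^r1 .$$

*Proof.* For $r=1$ this follows at once from Lemma 4.1. For $r\ge2$, we claim that
$$\rho T_i=T_{i+1}\rho\ \ (i\le r-2),\qquad \sigma\rho_{r-1}=\bar T_1\rho\sigma,\qquad \rho^2T_{r-1}=T_1\rho^2.\tag{4.4}$$
The operator $\sigma$ satisfies (3.1) in place of $\pi$, which gives the first identity. The second follows from
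$$\rho\sigma=\sigma^2\bar T_{n-2}\cdots\bar T_{r-1}\,\beta(x_{r-1}).$$
For the third, write
$$\rho^2=\sigma^2C\,\beta(x_{r-1})\beta(x_r),\qquad C=(\bar T_{n-2}\cdots\bar T_{r-1})(\bar T_{n-1}\cdots\bar T_r).$$
The braid relations give $CT_{r-1}=T_{n-1}C$, which proves the claim.

The first and third identities in (4.4) are the affine Hecke relations of rank $r$, and the $W_i$ are the associated Bernstein elements. They commute by the same formal calculation as the $Y_i$. That calculation does not require $\rho$ to be invertible.

Now put $W_i^\circ=\bar T_{i-1}\cdots\bar T_1\,\rho\,T_{r-1}\cdots T_i$. By (4.4), $\sigma$ intertwines $W_i^\circ$ in rank $r-1$ with $W_{i+1}^\circ$ in rank $r$. Also $\rho f_r=W_1^\circ f_r$. Lemma 4.1 and induction therefore give
$$f_r=(1-W_1^\circ)^{-1}\cdots(1-W_r^\circ)^{-1}\sigma^r1.\tag{4.5}$$
The inverses exist as formal series in $u_1,u_2,v$.

Let $J$, $J'$, $J''$ be the Hecke elements of the longest permutations of $[r]$, $[r-1]$ and $\{2,\dots,r\}$. Then
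$$J=J'\,T_{r-1}\cdots T_1=T_{r-1}\cdots T_1\,J'',\qquad J''\rho=\rho J' .$$
Hence $JW_1^\circ=W_rJ$. We also have
$$JT_i=T_{r-i}J,\qquad W^\circ_{i+1}=qT_i^{-1}W_i^\circ T_i^{-1},\qquad W_i=qT_i^{-1}W_{i+1}T_i^{-1},$$
so $JW_i^\circ=W_{r+1-i}J$ for all $i$. Since $J$ fixes $f_r$ and $\sigma^r1$, applying it to (4.5) gives $f_r=\prod_i(1-W_i)^{-1}\sigma^r1$. ∎

## 5. Proofs of Theorems A and B

From now on we also expand in powers of $t$ and work coefficientwise in $t,u_1,u_2,v$. By (4.1), the operators $\rho_r$ involve no negative powers of $t$.

Let $\ell\ge r$, and let $\varphi(\xi_1,\dots,\xi_\ell)$ be a Laurent polynomial that is polynomial in $\xi_1,\dots,\xi_r$. Define
$$[\varphi]_r=\operatorname{CT}_{\xi_{r+1},\dots,\xi_\ell}\ \varphi(x_1,\dots,x_r,\xi_{r+1},\dots,\xi_\ell)\prod_{r<i<j}\Omega(\xi_i/\xi_j)^{-1}\prod_{j>r}\prod_{a=r+1}^n\Omega(x_a/\xi_j).$$
Only finitely many terms contribute, and $[\varphi]_0=\operatorname{ev}\mathcal H(\varphi)$. Put
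$$S_r=(1-q)\sum_{i=r}^nq^{n-i}\,T_{i-1}\cdots T_r .$$

**Lemma 5.1.** *Let $1\le r\le n$.*

1. *We have $T_i[\varphi]_r=[T_i\varphi]_r$ for $i<r$, and $x_i[\varphi]_r=[\xi_i\varphi]_r$ for $i\le r$.*
2. *We have*
$$\Phi T_{n-1}\cdots T_r[\varphi]_r=\Big[\frac{\xi_1\,\varphi(\xi_2,\dots,\xi_{\ell+1})}{1-t\xi_1/\xi_{r+1}}\prod_{j=r+2}^{\ell+1}\Omega(t\xi_1/\xi_j)\Big]_r .$$
3. *If $\varphi$ contains only positive powers of $\xi_r$, then $S_r[\varphi]_r=[\varphi]_{r-1}$.*

*Proof.* Part 1 is clear. For the others, write
$$[\varphi]_r=\operatorname{CT}_{\xi_r,\dots,\xi_\ell}\ \frac{\varphi(x_1,\dots,x_{r-1},\xi_r,\dots,\xi_\ell)}{1-x_r/\xi_r}\prod_{r\le i<j}\Omega(\xi_i/\xi_j)^{-1}\prod_{j>r}\prod_{a=r}^n\Omega(x_a/\xi_j).$$
This holds because the constant term in $\xi_r$ sets $\xi_r=x_r$, after which the additional factors cancel. Apart from $(1-x_r/\xi_r)^{-1}$, the expression is symmetric in $x_r,\dots,x_n$. Induction on $i$ gives
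$$T_{i-1}\cdots T_r\,\frac1{1-x_r/\xi}=\frac1{1-x_i/\xi}\prod_{a=r}^{i-1}\Omega(x_a/\xi).$$
Take $i=n$, apply $\Phi$, and rename $\xi_j$ as $\xi_{j+1}$. This proves part 2.

Since $\Omega(x)-q=(1-q)/(1-x)$, the sum defining $S_r$ telescopes:
$$S_r\,\frac1{1-x_r/\xi}=\prod_{a=r}^n\Omega(x_a/\xi)-q^{n-r+1}.\tag{5.1}$$
Under the hypothesis of part 3, the last summand contributes nothing to the constant term. ∎

Put $S=S_1\cdots S_r$. By part 3 and the Hall–Littlewood identity $Q_{1^r}(x;q)=(q;q)_re_r(x)$ from [M1, III.2],
$$S(x_1\cdots x_r)=[\xi_1\cdots\xi_r]_0=Q_{1^r}(x;q)=\operatorname{ev}\widetilde H_{(r)} .$$
The operator $S$ commutes with $\vartheta^e\vartheta^h$. So (F1) and (3.4) give
$$Sf_r=\operatorname{ev}\sum_{k,l,m}u_1^ku_2^lv^{m-r}F^{k,l}_{m,r}.\tag{5.2}$$

**Proposition 5.2.** *With $h_a=0$ for $a<0$,*
$$F^{k,l}_{m,r}=\sum_{j\ge0}\ \sum_{(b,c)\in\mathcal S(m,r,j)}t^{|b|}q^{\operatorname{tie}(b,c)}\ \mathcal H\big(h_{k-j}(\xi)\,h_{l-j}(\xi)\,U_{c+\mathbf 1}V_{\vec b}\big).$$

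*Proof.* We evaluate $S$ on each term of Lemma 4.2.

**Step 1: a kernel.** Define
$$K_p(\xi;\zeta)=\prod_{i=1}^p\frac{(\xi_i/\zeta_i)(v+u_1u_2\zeta_i)}{1-\xi_i/\zeta_i}\prod_{i<j\le p}\Omega(\xi_i/\zeta_j).$$
By (2.2), it equals $\sum_{c'\ge\mathbf 1}U_{c'}(\xi)\,V_{c'}(\zeta)\prod_i(v+u_1u_2\zeta_i)$. The transpose of (2.3) then gives
$$K_p=\sum_{c'\ge\mathbf 1}\ \sum_{I\subseteq[p]}v^{p-|I|}(u_1u_2)^{|I|}q^{\operatorname{eq}(b',I)}\,U_{c'}(\xi)V_{b'}(\zeta),\qquad b'=c'-\epsilon_I.\tag{5.3}$$

**Step 2: the action of the $W_i$.** Fix $1\le i_1\le\dots\le i_p\le r$, and put $\ell=r+p$. For $1\le\alpha\le p$, set
$$\nu_\alpha=i_\alpha+\alpha-1,\qquad A_\alpha=T_{\nu_\alpha-1}\cdots T_\alpha,\qquad B_\alpha=\bar T_{r+\alpha-1}\cdots\bar T_{\nu_\alpha+1}.$$
As the $i_\alpha$ vary, $\{\nu_1<\dots<\nu_p\}$ runs through all $p$-subsets of $[\ell-1]$. We claim that
$$W_{i_1}\cdots W_{i_p}\sigma^r1=\Big[\prod_{i=1}^\ell\xi_iR(\xi_i)\cdot\big(A_1B_1\cdots A_pB_p\,K_p\big)\big|_{\zeta_i=\xi_{r+i}/t}\Big]_r.\tag{5.4}$$
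Here the Hecke operators act on the variables $\xi$ *before* the substitution for $\zeta$.

The case $p=0$ is clear. By (4.1), on multiples of $x_r$ we have
$$\rho=x_1R(x_1)\,\Phi T_{n-1}\cdots T_r\,(tv/x_r+u_1u_2).$$
Consider an expression of the form (5.4) with an arbitrary Hecke word in front of $K_p$. By Lemma 5.1(2), $\rho$ raises every index by one and multiplies by
$$\xi_1R(\xi_1)\cdot\frac{(\xi_1/\zeta_1)(v+u_1u_2\zeta_1)}{1-\xi_1/\zeta_1}\prod_{j>1}\Omega(\xi_1/\zeta_j).$$
This factor commutes with the shifted word. It supplies the new term of $\prod\xi_iR(\xi_i)$ and turns the shifted $K_p$ into $K_{p+1}$.

By Lemma 5.1(1), the operators $T_i$ with $i<r$ multiply the word on the left. So $W_{i_1}$ shifts the word and prepends $A_1B_1$. This proves (5.4) by induction.

**Step 3: separating the word.** For $\alpha\le\alpha'$, the indices in $A_\alpha$ are at most $\nu_\alpha-1$, while those in $B_{\alpha'}$ are at least $\nu_\alpha+1$. So these operators commute, and
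$$A_1B_1\cdots A_pB_p=(B_1\cdots B_p)(A_1\cdots A_p).$$

Applying $S$ to (5.4) replaces $[\,\cdot\,]_r$ by $\operatorname{ev}\mathcal H(\cdot)$. Insert (5.3), using
$$U_{c'}(\xi_1,\dots,\xi_p)=U_{(c',0^r)},\qquad V_{b'}(\xi_{r+1}/t,\dots,\xi_\ell/t)=t^{|b'|}V_{(0^r,b')}.$$
Both identities follow directly from the definitions.

Let $b,c\in\mathbb N^\ell$ have entries $b'_\alpha,c'_\alpha$ in position $\nu_\alpha$ and zeros elsewhere. The operators $A_p,\dots,A_1$ successively move the positive entries $c'_\alpha$ to the right past zeros. Hence
$$A_1\cdots A_p\,U_{(c',0^r)}=U_c .$$

Next use self-adjointness to transfer $B_1\cdots B_p$ to $V_{(0^r,b')}$. The adjoints act in the order $\alpha=1,\dots,p$. The adjoint of $B_\alpha$ moves $b'_\alpha$ from position $r+\alpha$ to position $\nu_\alpha+1$, past $r-i_\alpha$ zeros. It contributes the scalar $1$ if $b'_\alpha>0$, and $q^{r-i_\alpha}$ if $b'_\alpha=0$. The resulting basis vector is $V_{\vec b}$.

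The number $r-i_\alpha$ counts the positions $i'$ with $\nu_\alpha<i'<\ell$ and $c_{i'}=0$. Also, $b'_\alpha=0$ forces $c'_\alpha=1$. The total exponent of $q$ is therefore
$$\operatorname{eq}(b',I)+\sum_{\alpha:\,b'_\alpha=0}(r-i_\alpha)=\operatorname{tie}(b,c).$$

**Step 4: summing.** Put $j=|I|$ and $m=r+p-j$. The data $(\nu,c',I)$ correspond bijectively to the pairs $(b,c)\in\mathcal S(m,r,j)$. Thus
$$Sf_r=\operatorname{ev}\sum_{m,j}v^{m-r}(u_1u_2)^j\sum_{(b,c)\in\mathcal S(m,r,j)}t^{|b|}q^{\operatorname{tie}(b,c)}\,\mathcal H\Big(\prod_iR(\xi_i)\cdot U_{c+\mathbf 1}V_{\vec b}\Big).$$
Compare with (5.2) and extract the coefficient of $u_1^ku_2^lv^{m-r}$. Taking $n\ge m+k+l$ allows us to remove ev. ∎

**Proof of Theorem B.** Apply (2.4) twice in Proposition 5.2, and then use Lemma 2.2. ∎

**Proof of Theorem A.** Let $\lambda'=(k,l)$ with $k\ge l\ge0$, so that $s_\lambda=e_ke_l-e_{k+1}e_{l-1}$. The polynomial
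$$h_{k-j}h_{l-j}-h_{k+1-j}h_{l-1-j}$$
equals $s_{(k-j,l-j)}$ for $j\le l$ and vanishes for $j>l$. Proposition 5.2 therefore gives
$$\Theta_{s_\lambda}\nabla E_{m,r}=\sum_{j=0}^l\ \sum_{(b,c)\in\mathcal S(m,r,j)}t^{|b|}q^{\operatorname{tie}(b,c)}\,\mathcal H\big(s_{(k-j,l-j)}(\xi)\,U_{c+\mathbf 1}V_{\vec b}\big).$$
By Lemma 2.2, each $\mathcal H$-term is an $\mathbb N[q]$-combination of the Schur positive functions $\mathcal L_{a/\vec b}$. The sum is finite, as in Theorem B. Finally, $e_ke_l$ is a sum of Schur functions with at most two columns. ∎

## 6. Proof of Theorem C

Write partitions in Frobenius notation $(\alpha|\beta)$, with $d$ the size of the Durfee square. Let $\alpha+k$ denote the result of adding $k$ to every entry of $\alpha$.

**Proposition 6.1.** *Let $g$ be a homogeneous symmetric function with integer coefficients. Then $\Theta_ge_1$ has Schur coefficients in $\mathbb Z[q,t]$, and*
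$$\Theta_ge_1\big|_{q=t=0}=\sum_{(\alpha|\beta)}\ \sum_{k\ge0}(-1)^{dk}\,\big\langle h_1\,\omega g,\ s_{(\alpha+k|\beta)}\big\rangle\ s_{(\beta+k|\alpha)}.\tag{6.1}$$

*Proof.* Take $n>\deg g$.

**Polynomiality.** Apply Lemma 3.1 to a finite product of series $\sum_ku_i^ke_k$. Here $\phi(x)=\prod_i(1-u_ix)^{-1}$. Iterating the last identity of that lemma shows that the corresponding operator $\vartheta$ sends $x_1$ to
$$\widehat y\,1=y\sum_{p\ge0}\big(\psi(y-w)\,w\big)^p\,1 .$$
So $\operatorname{ev}\Theta_{e_\lambda}e_1$ is a finite integer combination of expressions $S_1y\,(\text{word in }y,w)\,1$. These are polynomial in $t$. By Lemma 5.1, each equals $\operatorname{ev}\mathcal H(\varphi)$ for some $\varphi\in\mathbb Z[q][\xi^{\pm1}][[t]]$. Hence the Schur coefficients of $\Theta_{e_\lambda}e_1$ lie in $\mathbb Z[q,t]$.

**Specializing $t$.** At $t=0$, the $\widetilde H_\mu$ remain a basis over $\mathbb Q(q)$. For $\mu\ne\varnothing$, the operators $(1-q)\Delta\mathbf\Pi$ and $\Pi_q$ (that is, $\Pi_\kappa$ at $\kappa=q$) then have the same eigenvalue $(q;q)_{\mu_1}$. Since $\mathbf\Pi e_1=e_1$ and $\Pi_qe_1=(1-q)e_1$, we get
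$$\Delta\Theta_ge_1=\Pi_q\,g[X/M]\,\Pi_q^{-1}e_1\qquad\text{at }t=0.\tag{6.2}$$

**Specializing $q$.** By (5.1), multiplication by $\operatorname{ev}e_a$ equals $S_1y^a$ on symmetric polynomials, for $a\ge1$. By (3.3), its conjugate by $\Pi_q$ is $S_1(y-qw)^a$. These two operators have matrix entries in $\mathbb Z[q,t]$ and agree modulo $q$.

Now $g[X/M]$ is a polynomial in the $e_a$ whose coefficients are regular at $q=t=0$, where it equals $g$. At $q=0$, the map ev is $F\mapsto(\omega F)(x_1,\dots,x_n)$, which is still injective in degrees at most $n$. So (6.2) gives
$$\Delta\Theta_ge_1\big|_{q=t=0}=e_1g .$$

**Inverting $\Delta$.** By (F4), at $q=t=0$ we have $\omega\Delta\omega=1-B$, where $B=\sum_k(-1)^kh_ke_k^\perp$. This is the Bernstein operator $s_\mu\mapsto s_{(0,\mu)}$. Moving the first row of the Jacobi–Trudi determinant past the next $d$ rows gives
$$Bs_{(\alpha|\beta)}=(-1)^ds_{(\alpha-1|\beta+1)},$$
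which is understood to be zero if $\alpha_d=0$. So $B$ is nilpotent in each positive degree, and
$$\omega\Theta_ge_1\big|_{q=t=0}=\sum_{k\ge0}B^k(h_1\,\omega g).$$
This is (6.1). ∎

**Proof of Theorem C(1).** We have $(4,4,4)=(3,2,1\,|\,2,1,0)$, so only $k=0$ and $k=1$ contribute to $s_{444}$ in (6.1). Its coefficient is
$$\langle h_1\omega g,s_{3333}\rangle-\langle h_1\omega g,s_{444}\rangle .$$
For $g=e_4e_4e_3$, this is the difference of Kostka numbers $K_{3333,\,4431}-K_{444,\,4431}=0-1$. For $g=s_{3332}$, we have $\omega g=s_{443}$, and the Pieri rule again gives $0-1$. ∎

**Proof of Theorem C(2).** Take $g=e_{N+5}e_{N+1}e_N$ with $N\ge2$, and put $\lambda=(N+5,N+1,N,1)$. Evaluate (6.1) at seven variables equal to $1$. The terms are
$$(-1)^{dk}K_{\mu\lambda}\,s_\nu(1^7),\qquad \mu=(\alpha+k|\beta),\quad \nu=(\beta+k|\alpha).$$
It suffices to show that their sum is negative for large odd $N$.

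In a nonzero term, $\nu$ has at most seven rows, so $\alpha_1\le6$. Also $\mu$ dominates $\lambda$, so $\beta_1\le3$ and $d\le3$. The size determines $k$ from $(\alpha|\beta)$. Hence the number of nonzero terms is bounded independently of $N$.

A tableau of shape $\mu$ and content $\lambda$ is determined by the position of its single $4$ and the number of $2$'s in its first row. Thus $K_{\mu\lambda}\le4(N+2)$. In Weyl's formula
$$s_\nu(1^7)=\prod_{i<j\le7}\frac{\nu_i-\nu_j+j-i}{j-i},$$
the $d(7-d)$ factors with $i\le d<j$ grow linearly in $N$, and the others are bounded. So the terms with $d\le2$ contribute $O(N^{11})$ in total.

Suppose that $d=3$. Then $\mu_1-\mu_3=\alpha_1-\alpha_3-2\le4$. Dominance gives $\mu_1\ge N+5$ and $\mu_3+\mu_4\le N+1$. These inequalities force
$$\mu=(N+5,N+1,N+1),\qquad \alpha=(6,1,0),\qquad k=N-2 .$$
For this single term, $K_{\mu\lambda}=1$ and $\nu=(N+1,N+1,N+1,1,1,1,1)$. The whole sum is therefore
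$$(-1)^NC\,N^{12}+O(N^{11})$$
with a constant $C>0$. This is negative for all sufficiently large odd $N$. ∎
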